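\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,hyperref}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\proof}{\emph{Proof.~}}
\def\qed{{\hfill$\Box$}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\lin}[2]{\mathopen]#1,#2\mathclose[}
\newcommand{\gp}[2]{\langle #1,#2\rangle}

\title{Descent of affine buildings in relative rank one:\\
a short proof for minimal angle $\pi/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Struyve proved that the fixed points at infinity of a bounded group acting on
an $\R$-building are the ends of an $\R$-tree, when the Tits diagram has
relative rank one and minimal angle $\pi/3$. We give a short proof. The tree
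is read off from one inequality between Busemann functions, obtained by
looking at the largest of four equilateral triangles.

No classification of buildings is used, so the buildings of classical
non-algebraic groups need no longer be excluded.
\end{abstract}

\section{Introduction}

Tits conjectured that a semisimple algebraic group over a field with a
complete valuation always has an affine building \cite[p.~173]{Tit}.
M\"uhlherr, Struyve and Van Maldeghem \cite{MSV} obtained this building by
descent when the minimal angle of the Tits diagram exceeds $\pi/3$. Struyve
\cite{Str2} treated minimal angle $\pi/3$ in relative rank one, and used this
to settle the conjecture. We reprove his descent theorem.

The original proof has two stages. The first, carried out in \cite{MSV},
chooses a line for each pair of fixed ends so that lines with a common end
share a ray. This requires a fixed point for a group of projectivities, which
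is found with the classification of buildings and a theorem of Parreau
\cite{Par2} on linear groups. Three of the lines may enclose an equilateral
triangle, and the second stage collapses these triangles. To control the
quotient, \cite{Str2} studies how the triangles lie in apartments, constructs
retractions, lists the configurations on four ends, and checks the axioms on
each configuration.

We keep the idea of the lines and the observation that the triangles are
equilateral (Lemmas~\ref{lines} and~\ref{triangle}), and prove both here. The
rest of the second stage is replaced by the few lines of Lemma~\ref{four}. For
the first stage we give an elementary proof of a fixed point lemma
(Lemma~\ref{fix}). No result of \cite{MSV} or \cite{Str2} is used.

Some other ideas are borrowed. Recovering a tree from data on its ends goes
back to Tits \cite{Tit}; see also \cite{DT}, and \cite{Bey} for cross ratios
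defined by Busemann functions. Projectivities between spaces of parallel lines
are the holonomy maps of Leeb \cite{Lee}, which Balser \cite{Bal} applied to
convex sets with discrete boundary. The statement of Lemma~\ref{fix} also
follows from the random walk theorems of Izeki \cite{Ize} and
Karlsson--Margulis \cite{KM}, and Schillewaert \cite{Sch} has used Izeki's
theorem to prove a related fixed point theorem for $\R$-buildings. Our direct
proof exploits the finiteness of the set of angles, in the spirit of
\cite[\S4]{Par}. Lemma~\ref{ray} is a known argument; compare \cite{KM,CL}.

\section{Statement of the main result}

Let $(\Lambda,\cF)$ be an $\R$-building with its maximal system of apartments,
model space $\A$ and finite Weyl group $W$. Let $G$ be a group of isometries
with bounded orbits. We recall from \cite{MSV} what the hypothesis on $G$
means.

Let $\Gamma$ be the group of diagram automorphisms induced by $G$ on the
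building at infinity $\Lambda_\infty$. If the action admits a \emph{Tits
diagram of relative rank one}, then $G$ stabilizes at least three nonempty
simplices of $\Lambda_\infty$, and all stabilized simplices have the same type
$J$, a single $\Gamma$-orbit. Let $v\in\A$ be the unit vector through the
center of the fundamental face of type $J$. The \emph{minimal angle} is the
least nonzero value of $\angle(v,wv)$, where $w$ runs over the elements of $W$
fixed by $\Gamma$.

The fixed point set $\Pi$ of $G$ in $\Lambda_\infty$ consists of the centers
of the stabilized simplices. Any two of its points are opposite, since
otherwise $G$ would fix the arc between them, whose points cannot all be
centers. For each $p\in\Pi$ choose a Busemann function $b_p$, decreasing
towards $p$, and put
\[
\delta(p,q)=\min_\Lambda\,(b_p+b_q)\qquad(p\neq q).
\]

\textbf{Main Result.} \emph{Suppose that the action of $G$ on $\Lambda_\infty$
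admits a Tits diagram of relative rank one with minimal angle at least
$\pi/3$. Then there is an $\R$-tree $(\widetilde\Lambda,\widetilde\cF)$ with
$\widetilde\Lambda_\infty=\Pi$, together with Busemann functions $\tilde b_p$
$(p\in\Pi)$ on it, such that
\[
\min_{\widetilde\Lambda}\,(\tilde b_p+\tilde b_q)=\delta(p,q)
\qquad\text{for all }p\neq q.
\]
These data are unique up to a unique isometry. The normalizer of $G$ in the
isometry group of $\Lambda$ acts isometrically on $\widetilde\Lambda$,
inducing its given action on $\Pi$.}

This contains the Main Result of \cite{Str2}, where $\Lambda$ is also assumed
to be irreducible and not to arise from a classical non-algebraic group. The
displayed identity says that the tree and the building have the same cross
ratios on $\Pi$.

\section{Proof of the main result}

We show that $\delta$ satisfies the four-point condition, using lines in the
fixed point set of $G$. The tree is then written down explicitly.

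\subsection{Definitions and standard facts}

We use the basic theory of CAT(0) spaces \cite[Part II]{BH} freely. Segments,
rays and lines are geodesic, and $\partial$ denotes the visual boundary. Read
in the charts of an $\R$-building, the unit direction vectors of an oriented
segment or ray form one $W$-orbit, called its \emph{type}. Asymptotic rays
have the same type. We need two facts about buildings.

\begin{itemize}
\item[(F1)] For the maximal system of apartments, the visual boundary is the
building at infinity. If a segment and a ray have the same origin, some
apartment contains the ray and an initial piece of the segment
\cite[Prop.~1.8, Cor.~2.19]{Par}. So their angle is the angle between two
vectors taken from their types, and it vanishes only if they share an initial
piece.
\item[(F2)] An ultrapower $X$ of $\Lambda$ is a metrically complete
$\R$-building of the same type, containing $\Lambda$. Automorphisms of
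$\Lambda$ extend to $X$, with the same action on types
(\cite[Thm.~5.1.1]{KL}, \cite[Lem.~4.4]{Str1}).
\end{itemize}

Give $X$ its maximal system of apartments and regard the $b_p$ as Busemann
functions on $X$. By the triangle inequality, $b_p+b_q$ takes its minimum over
$X$ at every point of every line with ends $p,q$. Since $\Lambda$ contains
such a line,
\begin{equation}\label{online}
b_p+b_q=\delta(p,q)\quad\text{on every line in $X$ with ends $p$ and $q$.}
\end{equation}

\subsection{The fixed point set}

Let $C$ be the fixed point set of $G$ in the closure $\overline\Lambda$ of
$\Lambda$ in $X$. It is closed and convex, and nonempty by the Bruhat--Tits
fixed point theorem.

\begin{lemma}\label{C}
Let $p,q\in\Pi$ be distinct.
\begin{itemize}
\item[\rm(i)] $\partial C=\Pi$.
\item[\rm(ii)] Every ray in $C$ with end $p$ has a subray which lies on a line
in $C$ with ends $p$ and $q$.
\item[\rm(iii)] The rays from a point $x\in C$ to $p$ and to $q$ either share
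an initial piece or make an angle of at least $\pi/3$.
\end{itemize}
\end{lemma}

\proof
(i) A ray from a fixed point to a fixed end is fixed pointwise. So it suffices
to show that $\partial\overline\Lambda=\partial\Lambda$, that is, that a ray
$\rho$ in $\overline\Lambda$ starting at a point $o\in\Lambda$ stays in
$\Lambda$. Fix $R>0$ and take $z_n\in\Lambda$ tending to $\rho(R+1)$. By (F1)
the type of $[o,z_n]$ tends to that of $\rho$. After moving $z_n$ slightly
within an apartment of $\Lambda$ through $o$, we may assume that these types
are equal. By (F1) again, $[o,z_n]$ can then branch off from $\rho$ only at an
angle bounded away from zero. As $z_n\to\rho(R+1)$, for large $n$ it does not
do so before $\rho(R)$. Hence $\rho(R)\in\Lambda$.

(ii) For such a ray $\rho$, the angle $\angle_{\rho(t)}(p,q)$ tends to the
Tits angle between $p$ and $q$ \cite[II.9.8]{BH}, which is $\pi$. By (F1) it
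takes finitely many values, so it equals $\pi$ for large $t$. The rays from
$\rho(t)$ to $p$ and $q$ then form a line.

(iii) The two directions are centers of $G$-stable simplices of type $J$ in
the residue of $X$ at $x$. The Weyl distance between these simplices is a
double coset $W_vwW_v$, where $W_v$ is the stabilizer of $v$, and this double
coset is $\Gamma$-invariant. Take for $w$ its unique shortest element
\cite[Prop.~2.23]{AB}. Then $\Gamma$ fixes $w$, so the angle $\angle(v,wv)$
between the rays is zero or at least $\pi/3$. Now apply (F1).
\qed

\subsection{A fixed point lemma}

In this subsection $Y$ is a nonempty closed convex subset of $X$.

\begin{lemma}\label{ray}
Let $f:Y\to\R$ be convex and $1$-Lipschitz, with $f(y)=0$. Suppose that
$\lambda=\limsup_{\dd(y,x)\to\infty}-f(x)/\dd(y,x)$ is positive. Then $Y$
contains a ray.
\end{lemma}

\proof
Choose a sequence $x_n$ realizing $\lambda$, and let $\gamma_n$ be the unit
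speed geodesic from $y$ to $x_n$. Let $0<\varepsilon<\lambda/2$. For every
large $R$ we have $-f\le(\lambda+\varepsilon)\dd(y,\cdot)+\varepsilon R$ on
$Y$. Given such an $R$, convexity yields $-f\ge(\lambda-\varepsilon)R$ at
$\gamma_m(R)$, at $\gamma_n(R)$ and at their midpoint, once $m,n$ are large.
This midpoint is therefore at distance at least $\kappa R$ from $y$, where
$\kappa=(\lambda-2\varepsilon)/(\lambda+\varepsilon)$. Comparison with the
plane gives $\dd(\gamma_m(r),\gamma_n(r))\le 2r\sqrt{1-\kappa^2}$ for
$r\le R$. Since $\kappa\to1$ as $\varepsilon\to0$, the $\gamma_n$ converge
pointwise to a ray.
\qed

\begin{lemma}\label{fix}
If $Y$ contains no ray, then every finitely generated group $H$ of isometries
of $Y$ which preserves the types of segments has a fixed point.
\end{lemma}

\proof
Let $E$ be a finite symmetric generating set, and put
$D(x)=\max_{s\in E}\dd(x,sx)$. A given number of sufficiently thin equatorial
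bands cannot cover a sphere. So there is a $c>0$ such that, for any $|E||W|$
unit vectors $u_i\in\A$, some unit vector $u$ has $|u\cdot u_i|\ge c$ for all
$i$. As $Y$ is complete and $D$ is continuous and nonnegative, Ekeland's
principle \cite{Eke} gives a point $y\in Y$ with
\begin{equation}\label{ek}
D(z)\ge D(y)-c\,\dd(y,z)\qquad\text{for all }z\in Y.
\end{equation}
Suppose that $L=D(y)>0$. Let $E_0$ be the symmetric set of those $s\in E$ with
$\dd(y,sy)=L$. Choose $u$ as above for the vectors in the types of the
segments $[y,sy]$, $s\in E_0$. Let $\xi\in\partial X$ be the end of a ray of
type $Wu$, and let $b$ be a Busemann function of $\xi$.

\emph{We claim that for each $h\in H$ there is an $s\in E_0$ with
$b(hsy)\ge b(hy)+cL$.} For $s\in E_0$ let $\alpha_s=\angle_{hy}(\xi,hsy)$.
Since $h$ preserves types, (F1) gives $|\cos\alpha_s|\ge c$. The convex
function $b$ has initial slope $-\cos\alpha_s$ on $[hy,hsy]$, so the claim
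holds unless $\cos\alpha_s\ge c$ for all $s\in E_0$.

In that case move from $hy$ a small distance $t$ towards $\xi$, project the
resulting point to $Y$, and call the projection $hz$. Let $m_s$ be the
midpoint of $[y,sy]$. The projection is $1$-Lipschitz, so $\dd(y,z)\le t$, and
the first variation formula \cite[II.3.6]{BH} gives
$\dd(z,m_s)\le L/2-ct+o(t)$ for $s\in E_0$. Since $s^{-1}m_s=m_{s^{-1}}$,
\[
\dd(z,sz)\le\dd(z,m_s)+\dd(z,m_{s^{-1}})\le L-2ct+o(t)\qquad(s\in E_0).
\]
For $s\in E\setminus E_0$ the same bound holds by continuity. This contradicts
(\ref{ek}) for small $t$, and the claim follows.

By the claim there are elements $h_n=s_1\cdots s_n$, with $s_i\in E$, such
that $b(h_ny)\ge b(h_{n-1}y)+cL$ for all $n\ge 1$. The functions
$f_n(x)=b(h_nx)-b(h_ny)$ on $Y$ are convex and $1$-Lipschitz, and vanish at
$y$. For $k\le n$ the point $h_n^{-1}h_{n-k}y$ belongs to the finite set
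$E^ky$, and there $f_n\le-ckL$. By Tychonoff's theorem the $f_n$ have a
pointwise cluster point $f$. It is convex and $1$-Lipschitz, vanishes at $y$,
and satisfies $\min_{E^ky}f\le-ckL$ for every $k$. As $E^ky$ lies within
distance $kL$ of $y$, Lemma~\ref{ray} produces a ray in $Y$. This
contradiction shows that $D(y)=0$.
\qed

\subsection{Lines and triangles}

\begin{lemma}\label{lines}
Let $Q\subset\Pi$ consist of four points. For each pair $\{p,q\}\subset Q$ one
can choose a line $\lin pq$ in $C$ with these ends, in such a way that any two
of the six lines with a common end share a ray to that end.
\end{lemma}

\proof
Let $Y_{pq}=Y_{qp}$ be the set of lines in $C$ with ends $p,q$, with the
Hausdorff distance. It is nonempty by Lemma~\ref{C}. The union of these lines
is a closed convex set isometric to $Y_{pq}\times\R$ \cite[II.2.14]{BH}, and
we identify $Y_{pq}$ with one slice of this product. A ray in $Y_{pq}$ would
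give a point of $\partial C=\Pi$ at Tits angle $\pi/2$ from $p$. So $Y_{pq}$
contains no ray.

Two distinct lines $\ell,\ell'\in Y_{pq}$ bound a flat strip, and all
perpendicular segments from $\ell$ to $\ell'$ have the same type. Indeed, by
(F1) some apartment contains an initial piece of a given perpendicular and the
ray from its origin to $p$. That apartment also contains the translates of
this piece towards $p$.

By Lemma~\ref{C}(ii), each line in $Y_{pq}$ shares a ray to $p$ with a line in
$Y_{pr}$. The latter is unique, because distinct parallel lines are disjoint.
This defines a bijection $Y_{pq}\to Y_{pr}$, called a \emph{perspectivity}.
The strip between two lines and the strip between their images have a
half-strip in common. Hence perspectivities preserve distances and types of
segments.

The six spaces $Y_{pq}$ and the perspectivities between them form a finite
connected graph. Closed paths based at one of the spaces give a finitely
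generated group of isometries of that space. By Lemma~\ref{fix} this group
fixes a line. Transporting the line along paths gives the required family.
\qed

Fix such a family. For distinct $p,q,r\in Q$, let $(qpr)$ be the endpoint of
the ray $\lin pq\cap\lin pr$, and put
\[
\gp qr_p=\tfrac12\bigl(\delta(p,q)+\delta(p,r)-\delta(q,r)\bigr).
\]

\begin{lemma}\label{triangle}
The points $(qpr)$, $(pqr)$, $(prq)$ form a possibly trivial equilateral
triangle. If $|pqr|$ denotes its side length, then
\begin{equation}\label{height}
\gp qr_p=b_p\bigl((qpr)\bigr)+\tfrac12|pqr|.
\end{equation}
\end{lemma}

\proof
Call the three points $x_p,x_q,x_r$. If the three lines have a common point,
they are the pairwise unions of the rays from that point to $p,q,r$, and
$x_p=x_q=x_r$. Otherwise the rays from $x_p$ to $p$ and from $x_q$ to $q$ are
disjoint. So $p,x_p,x_q,q$ are distinct and occur in this order on $\lin pq$,
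and similarly on the other two lines. The sides of the triangle at $x_p$ then
lie on the rays from $x_p$ to $q$ and $r$, which meet only in $x_p$. By
Lemma~\ref{C}(iii) every angle of the triangle is at least $\pi/3$. The same
holds for its Euclidean comparison triangle, which is therefore equilateral.

In both cases (\ref{online}) gives $\delta(p,q)=b_p(x_p)+b_q(x_q)+|pqr|$, and
likewise for the other two pairs. This implies (\ref{height}).
\qed

\subsection{The inequality on four ends}

\begin{lemma}\label{four}
For any four distinct points $p,p',q,q'\in\Pi$,
\[
\delta(p,p')+\delta(q,q')\le
\max\bigl\{\delta(p,q)+\delta(p',q'),\ \delta(p,q')+\delta(p',q)\bigr\}.
\]
\end{lemma}

\proof
Choose lines as in Lemma~\ref{lines}. The symmetries of the inequality permute
the four points transitively, so we may assume that $|pqq'|$ is the largest of
the four side lengths.

The lines $\lin pq$ and $\lin p{q'}$ both follow $\lin p{p'}$, and hence each
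other, until the first of them leaves it. After interchanging $q$ and $q'$ if
necessary, we thus have $b_p((qpq'))\ge b_p((qpp'))$. Also
$|pqq'|\ge|pqp'|$, so (\ref{height}) gives $\gp q{q'}_p\ge\gp q{p'}_p$.
Written out, this is
\[
\delta(p,q')+\delta(p',q)\ge\delta(p,p')+\delta(q,q').\eqno\Box
\]

\subsection{Construction of the $\R$-tree}

Fix $e\in\Pi$. For $q,r\in\Pi'=\Pi\setminus\{e\}$ write $\gp qr=\gp qr_e$, with
$\gp qq=+\infty$. Lemma~\ref{four} says that
\begin{equation}\label{ultra}
\gp qr\ge\min\{\gp qp,\gp pr\}\qquad(p,q,r\in\Pi').
\end{equation}
Let $\widetilde\Lambda$ be the quotient of $\Pi'\times\R$ in which $(q,t)$ and
$(r,t)$ are identified when $t\le\gp qr$. By (\ref{ultra}) this is an
equivalence relation, and
\[
\dd\bigl((q,s),(r,t)\bigr)=s+t-2\min\{s,t,\gp qr\}
\]
is a geodesic $0$-hyperbolic metric on the quotient. This is the usual tree of
an ultrametric.

As apartments we take the lines $\{q\}\times\R$, with ends $e$ and $q$, and
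for $q\neq r$ the lines $\{q,r\}\times[\gp qr,\infty)$, with ends $q$ and $r$.
Let $\widetilde\cF$ be the set of their unit speed parametrizations. Two
points $(q,s)$ and $(r,t)$ with $s\le t$ lie on $\{r\}\times\R$ if
$s\le\gp qr$, and on the apartment with ends $q,r$ otherwise. Any two ends are
joined by an apartment. The remaining building axioms hold for any family of
lines in a metric tree. So $(\widetilde\Lambda,\widetilde\cF)$ is an $\R$-tree
with $\widetilde\Lambda_\infty=\Pi$.

The functions
\[
\tilde b_e(q,t)=t,\qquad
\tilde b_p(q,t)=\delta(e,p)+t-2\min\{t,\gp pq\}\quad(p\in\Pi')
\]
are Busemann functions of the ends. On the apartment with ends $e,p$ we have
$\tilde b_e+\tilde b_p=\delta(e,p)$. On the one with ends $p,q\in\Pi'$ we have
$\tilde b_p+\tilde b_q=\delta(e,p)+\delta(e,q)-2\gp pq=\delta(p,q)$. This
proves existence.

Any tree with the stated properties is covered by the apartments with end $e$,
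and these are parametrized by $\tilde b_e$. By the computation of
(\ref{height}), with side length zero, the apartments towards $q$ and $r$
separate at the level $\gp qr$. So the tree is identified in exactly one way
with the model above, and $\delta(e,p)$ determines $\tilde b_p$. This proves
uniqueness.

Finally, an isometry $g$ normalizing $G$ permutes $\Pi$, and
$b_{gp}\circ g=b_p+c_p$ for some constants $c_p$. Hence
$\delta(gp,gq)=\delta(p,q)+c_p+c_q$, so the functions $\tilde b_{gp}-c_p$ give
a second solution on the same tree. By uniqueness there is exactly one
isometry $\tilde g$ of $\widetilde\Lambda$ with
$\tilde b_{gp}\circ\tilde g=\tilde b_p+c_p$ for all $p$, and
$g\mapsto\tilde g$ is a homomorphism. The Main Result is proved. \qed

\begin{remark}\rm
In \cite{Str2} the lines $\lin eq$ and $\lin er$ are glued up to the midpoints
of two sides of their triangle. By (\ref{height}) these midpoints are at the
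level $\gp qr$, so we have obtained the same tree.
\end{remark}

\section{Relation to the existence problem}

In the application to algebraic groups, $G$ is a Galois group and $\Lambda$ is
the building over a field where the algebraic group is quasi-split. The group
of rational points commutes with $G$, so it acts on $\widetilde\Lambda$. The
root group $U$ at $e$ preserves $b_e$, hence also $\gp{\cdot}{\cdot}$. Fix
$q\in\Pi'$ and put $\phi(u)=\gp q{uq}$. Then $\phi(u^{-1})=\phi(u)$, and
(\ref{ultra}) gives
\[
\phi(uu')\ge\min\{\phi(u),\phi(u')\}\qquad(u,u'\in U).
\]
So the superlevel sets of $\phi$ are subgroups, as a valuation of a root group
requires.

The deduction of Tits' conjecture in \cite[\S\S4--5]{Str2} also uses the
results of \cite{MSV} in higher relative rank, and separate arguments for four
exceptional diagrams. We do not reprove those steps.

\end{document}
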